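# PERFECT CRYSTALS AND THE EDGES OF THE WEIGHT POLYTOPE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Kashiwara's crystal bases [K1] replace an integrable module over a quantized enveloping algebra by a colored graph. For an affine algebra $\mathfrak g$, the perfect crystals of [KMN1, KMN2] are finite graphs from which the highest weight crystals $B(\lambda)$ can be rebuilt as sets of paths.

Write $\varepsilon(b)=\sum_i\varepsilon_i(b)\Lambda_i$ and $\varphi(b)=\sum_i\varphi_i(b)\Lambda_i$, and let $c$ be the canonical central element. The *level* of a finite crystal $B$ is the minimum of $\langle c,\varepsilon(b)\rangle$. The crystal is *perfect of level $l$* if:

- **(P1)** $B\otimes B$ is connected;
- **(P2)** there is a weight $\xi$ with $\sharp B_\xi=1$ and $\mathrm{wt}(B)\subset\xi-\sum_{i\ne0}\mathbf Z_{\ge0}\alpha_i$;
- **(P3)** $B$ comes from a crystal pseudobase of a finite dimensional $U_q'(\mathfrak g)$-module;
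- **(P4)** $\langle c,\varepsilon(b)\rangle\ge l$ for all $b$;
- **(P5)** $\varepsilon$ and $\varphi$ map $\{b\mid\langle c,\varepsilon(b)\rangle=l\}$ bijectively onto the dominant weights of level $l$.

For $G_2^{(1)}$, Yamane [Y] defined $0$-arrows on $B^l=\bigoplus_{k=0}^lB(k\varpi_1)$ and proved by explicit calculation that $B^l$ is perfect of level $l$. He also pointed out that a simple criterion for perfectness was lacking.

His crystal is one of the Kirillov–Reshetikhin (KR) crystals $B^{r,m}$. It is conjectured in [HKOTT] that $B^{r,m}$ exists and is perfect exactly when a certain integer $c_r$ divides $m$. The closest earlier results are the following.

- *Existence* is proved in [OS] for nonexceptional types, in [N] for $G_2^{(1)}$ and $D_4^{(3)}$, and in [KMN2, BS, NS] for further exceptional nodes.
- *Perfectness* is proved in [FOS] for nonexceptional types. Exceptional cases are treated in [Y, KMOY, H], and for $m=1$ in [BFKL, LNSSS]. These proofs use explicit models of the crystals.
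- *Uniqueness* of the crystal, given its classical decomposition, is proved in [ST] for nonexceptional types. For a few exceptional nodes, [Y, KMOY, JS] have uniqueness statements in which further structure is prescribed.

We show that neither the $0$-arrows nor the classical decomposition need be known. Suppose that a connected regular crystal has multiplicity one along the edges of its weight polytope. Then its top weight alone determines the crystal and its level, and gives a criterion for perfectness. The proof is the same for all nodes and includes every exceptional type. It has three steps.

1. We compare two elements of regular crystals by applying the operators $\tilde f_i^{\max}$ along long reduced words (§4.1).
2. Along a translation orthogonal to exactly one pair of roots, these operators carry every element to an edge of the weight polytope. It follows that the crystal is determined by its edges (§§4.2–4.4).
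3. The same comparison produces minimal elements, and a calculation on one edge shows that $B(\lambda)\otimes B$ is connected (§5).

The weights met in step 1 are, in finite type, the vertices of a Mirković–Vilonen polytope [Kam, E]. The idea that affine crystals are governed by faces of rank two comes from [BKT, TW], where it is developed for $B(\infty)$. Our edges play the role that Drinfeld polynomials play for modules [CP].

## 2. Results

Throughout, $\mathfrak g$ is an affine algebra whose index set $I$ has at least three elements, and $\mathfrak g\ne A_{2n}^{(2)}$. The node $0$ is chosen as in [Kac]. Put $I_0=I\setminus\{0\}$, let $\mathfrak g_0$ be the corresponding simple Lie algebra, and let $W$ be the affine Weyl group. We normalize $(\delta,\lambda)=\langle c,\lambda\rangle$ and put
$$\varpi_r=\Lambda_r-\langle c,\Lambda_r\rangle\Lambda_0,\qquad c_r=\max\bigl(1,2/(\alpha_r,\alpha_r)\bigr)\qquad(r\in I_0).$$
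Weights are taken modulo $\delta$ unless they are called affine.

A crystal is *regular* if, for each pair $J\subset I$, its $J$-components are crystals of finite dimensional irreducible modules over the rank two subalgebra. Condition (P3) implies regularity.

Let $\xi=\sum_rm_r\varpi_r\ne0$ with $m_r\in\mathbf Z_{\ge0}$. A finite regular crystal $B$ has *top weight* $\xi$ if $\sharp B_\xi=1$ and all its weights lie in the convex hull $\Pi$ of $W\xi$. Such a crystal is

- *simple* [AK] if every extremal element has weight in $W\xi$;
- *thin* if it is connected and $\sharp B_{\xi-j\alpha_r}=1$ for all $r\in I_0$ and $0\le j\le m_r$.

Let $E_r(B)$ be the set of elements with weight on the segment $[\xi,s_r\xi]$. In §4.3 we make it a crystal of type $A_1^{(1)}$, the *edge crystal*.

**Theorem 2.1.**

(a) *Two simple crystals with $E_r(B)\cong E_r(B')$ for all $r\in I_0$ are isomorphic.*

(b) *For simple crystals, $E_r(B\otimes B')=E_r(B)\otimes E_r(B')$.*

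(c) *A thin crystal is simple, and is determined up to isomorphism by its top weight.*

Call a regular crystal *combinatorially perfect of level $l$* if it satisfies (P1), (P2), (P4), (P5), and $B(\lambda)\otimes B$ is connected for every dominant $\lambda$ of level $l$. Perfect crystals have the last property by [KMN1, Theorem 4.4.1]. Thus a crystal is perfect if and only if it is combinatorially perfect and satisfies (P3).

**Theorem 2.2.** *Let $B$ be thin with top weight $\xi=\sum_r m_r\varpi_r$.*

(a) *The level of $B$ is $\max_r\lceil m_r/c_r\rceil$.*

(b) *If $m_r\in\{0,c_rl\}$ for all $r$, then $B$ is combinatorially perfect of level $l$. Moreover*
$$B(\lambda)\otimes B\cong B(\tau\lambda)$$
*for all dominant $\lambda$ of level $l$, where $\tau$ is the diagram automorphism such that $W\tau$ contains the translation by $\xi/l$.*

(c) *Conversely, let $B$ be combinatorially perfect of level $l$. Suppose that $\xi$ is a multiple of a fundamental weight, or that $\mathfrak g$ is untwisted and $(\mathfrak g,l)\neq(E_8^{(1)},2)$. Then $m_r\in\{0,c_rl\}$ for all $r$.*

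Yamane's theorem is contained in the first case of the next corollary.

**Corollary 2.3.** *Let $\mathfrak g$ be $G_2^{(1)}$, $F_4^{(1)}$, $E_{6,7,8}^{(1)}$, $E_6^{(2)}$ or $D_4^{(3)}$, and let $r$ be the node adjacent to $0$. For each $l\ge1$ there is, up to isomorphism, exactly one regular crystal whose restriction to $\mathfrak g_0$ is $\bigoplus_{k=0}^lB(k\varpi_r)$. It is perfect of level $l$.*

**Corollary 2.4.** *For $G_2^{(1)}$ there is exactly one thin crystal for each top weight $m_1\varpi_1+m_2\varpi_2$. It is combinatorially perfect of level $l$ if and only if $(m_1,m_2)$ is $(l,0)$, $(0,3l)$ or $(l,3l)$.*

The condition on the edges cannot be dropped. For $l>1$, the simple crystal $(B^1)^{\otimes l}$ has the same top weight as $B^l$, but has level $1$.

We prove no new existence theorem: the existence assertions in the corollaries come from the cited literature. Theorem 2.2 applies to the component of the top element in any KR crystal. Beyond Corollary 2.3, we do not prove that this component is the whole crystal.

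## 3. Preliminaries

### 3.1 Roots and the weak order

Let $\Phi$ be the root system of $\mathfrak g_0$. The real roots are $\alpha+jd_\alpha\delta$, where $\alpha\in\Phi$, $j\in\mathbf Z$ and $d_\alpha=\max(1,(\alpha,\alpha)/2)$. We write $\bar\beta\in\Phi$ for the classical part of a real root $\beta$. We write $\alpha^+$ for the smallest positive real root with classical part $\alpha$.

A *wall* is a pair $\{R,R'\}$ of positive systems of $\Phi$ such that $R\setminus R'$ is a single root, always denoted by $\alpha$. The wall has *type* $r$ if $(R,\alpha)$ is conjugate to $(\Phi^+,\alpha_r)$. In that case
$$(\alpha^+)^\vee+((-\alpha)^+)^\vee=c_rc,\qquad(\alpha^++jd_\alpha\delta)^\vee=(\alpha^+)^\vee+jc_rc.\tag{3.1}$$

For $w\in W$ put $N(w)=\{\beta>0\mid w^{-1}\beta<0\}$ and $\Phi(w)=\{\bar\beta\mid\beta\in N(w)\}$. We use the weak order, so $v\le w$ means $N(v)\subset N(w)$. If $w<ws_i$, then $N(ws_i)=N(w)\cup\{w\alpha_i\}$. The following facts are read off from the description of $N(w)$ by the hyperplanes separating two alcoves.

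- $\Phi(w)$ is contained in a positive system.
- $N(w)$ meets each sequence $\alpha^+,\alpha^++d_\alpha\delta,\dots$ in an initial segment.
- For a translation $t$, we have $w\le t^n$ for large $n$ if and only if $\Phi(w)\subset\Phi(t)$.

Fix translations $t_R\in W$ with $\Phi(t_R)=R$. For each wall fix a translation $t_{R,R'}\in W$ with $\Phi(t_{R,R'})=R\cap R'$, in such a way that the finite set $T$ of all $t_{R,R'}$ is stable under conjugation. Put
$$\Omega_n=\{w\mid w\ge t^n\text{ for some }t\in T\}\qquad(n\ge1).$$
If $w\ge t_{R,R'}$, then $\Phi(w)$ is $R\cap R'$, $R$ or $R'$.

**Lemma 3.1.**

(a) *An upper set $\Omega\subset W$ containing some $\Omega_n$ is connected by steps $w\leftrightarrow ws_i$. For each $i$ it contains an element $\ge s_i$.*

(b) *If $\Phi(w)\subset R\cap R'$, there are $w'\ge w$ and $i\in I$ with $\Phi(w')\subset R\cap R'$ and $w'\alpha_i=\alpha^+$. The same holds with $(-\alpha)^+$ in place of $\alpha^+$.*

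*Proof.* (a) Any two elements of $\{w\in\Omega\mid\Phi(w)\subset R\}$ lie below a common power of $t_R$, so this set is connected. These sets cover $\Omega$, and those for the two sides of a wall share a power of $t_{R,R'}$. For the last assertion take $R\ni\bar\alpha_i$ and a high power of $t_R$.

(b) Follow an increasing chain from $w$ to a high power of $t_R$. Stop just before the first step that adds a root with classical part $\alpha$. For $(-\alpha)^+$ use $t_{R'}$. □

### 3.2 Regular crystals

We use Kashiwara's convention for tensor products, as in [Y]. With $a_+=\max(a,0)$,
$$\begin{aligned}\tilde f_i^{\max}(x\otimes b)&=\tilde f_i^{(\varphi_i(x)-\varepsilon_i(b))_+}x\otimes\tilde f_i^{\max}b,\\ \tilde e_i^{\max}(x\otimes b)&=\tilde e_i^{\max}x\otimes\tilde e_i^{(\varepsilon_i(b)-\varphi_i(x))_+}b.\end{aligned}\tag{3.2}$$
Tensor products of regular crystals are regular.

The group $W$ acts on a regular crystal by operators $S_w$, where $S_i=S_{s_i}$ reverses each $i$-string [K3]. An element $b$ is *extremal* if every $S_wb$ is at an end of each of its strings. For $\nu\in W\lambda$, let $u_\nu$ be the element of weight $\nu$ in the $W$-orbit of the highest weight element $u_\lambda\in B(\lambda)$. The highest weight elements of $B(\lambda)\otimes B$ are the $u_\lambda\otimes b$ with $\lambda-\varepsilon(b)$ dominant.

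The next lemma is standard (compare [KMN1]).

**Lemma 3.2.** *If $y$ is a highest weight element of weight $\mu$ in a regular crystal, then its component is isomorphic to $B(\mu)$.*

*Proof.* By induction on depth we construct a weight preserving map $\psi$ on $B(\mu)$ that commutes with all $\tilde e_i$ and sends $u_\mu$ to $y$. For $b=\tilde f_ib_1$ put $\psi(b)=\tilde f_i\psi(b_1)$.

Given $j\ne i$, let $b_0$ be the top of the $\{i,j\}$-component of $b$. Then $\psi(b_0)$ is $\{i,j\}$-highest of the same weight. So the two $\{i,j\}$-components are isomorphic, and the isomorphism agrees with $\psi$ in smaller depth. Hence it sends $b$ to $\psi(b)$, and $\tilde e_j\psi(b)=\psi(\tilde e_jb)$.

Thus $\psi$ commutes with all Kashiwara operators, and it maps onto the component of $y$. It is injective because $u_\mu$ is the only highest weight element of $B(\mu)$. □

### 3.3 Reduced words

For a reduced expression $w=s_{i_1}\cdots s_{i_p}$, put $b_0=b$ and $b_k=\tilde f_{i_k}^{\max}b_{k-1}$. Define
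$$b*w=b_p,\qquad\gamma_w(b)=\sum_{k=1}^p\varepsilon_{i_k}(b_{k-1})\,s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.$$
The element $\gamma_w(b)$ lies in the affine root lattice and is a nonnegative combination of $N(w)$. We have
$$\mathrm{wt}_w(b):=w\,\mathrm{wt}(b*w)=\mathrm{wt}(b)+\gamma_w(b).\tag{3.3}$$
For elements $b,b'$ of two regular crystals, write $b\approx_wb'$ if $\mathrm{wt}(b_k)=\mathrm{wt}(b'_k)$ for $0\le k\le p$.

**Lemma 3.3.** *The elements $b*w$ and $\gamma_w(b)$ and the relation $\approx_w$ do not depend on the reduced expression. If $b\approx_wb'$ and $b*w=b'*w$, then $b=b'$.*

*Proof.* The weights of the $b_k$ determine the exponents in $b=\tilde e_{i_1}^{a_1}\cdots\tilde e_{i_p}^{a_p}(b*w)$. This gives the last assertion.

For independence it suffices to treat the longest element $w$ of a rank two subgroup $W_J$. Then $b*w$ is the lowest element of the $J$-component of $b$. Formula (3.3) determines $\gamma_w(b)$, since two simple roots are independent modulo $\delta$. If $b\approx_wb'$ for one reduced word, the two $J$-components have the same lowest weight, and their isomorphism sends $b$ to $b'$. So $b\approx_wb'$ for the other word as well. □

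## 4. Edge crystals and uniqueness

### 4.1 Comparison of two crystals

Let $X,X'$ be regular crystals. Let $Z\subset X$ be stable under all $\tilde f_i^{\max}$, and let $\phi:Z\to X'$ preserve weights and commute with all $\tilde f_i^{\max}$.

Call $b\in X$ *attracted to $Z$* if $b*t^n\in Z$ for all $t\in T$ and large $n$. Call $b'\in X'$ a *partner* of $b$ if, for some $w$,
$$b*w\in Z,\qquad b\approx_wb',\qquad b'*w=\phi(b*w).\tag{4.1}$$

**Proposition 4.1.** *Suppose that $b$ is attracted to $Z$ and has a partner $b'$. Then $b'$ is unique, $\varepsilon(b)=\varepsilon(b')$ and $\varphi(b)=\varphi(b')$. Moreover $\tilde e_i^ab'$ and $\tilde f_i^ab'$ are partners of $\tilde e_i^ab$ and $\tilde f_i^ab$ whenever these are nonzero.*

*Proof.* The upper set $\Omega=\{w\mid b*w\in Z\}$ contains some $\Omega_n$. Let $w\le wv$ be elements of $\Omega$. Clearly (4.1) for $w$ implies (4.1) for $wv$.

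Conversely, assume (4.1) for $wv$. Then $b\approx_wb'$ and
$$b'*w\approx_vb*w\approx_v\phi(b*w).$$
The two outer elements have the same image under $*v$, so they are equal by Lemma 3.3. This is (4.1) for $w$.

By Lemma 3.1(a), (4.1) therefore holds on all of $\Omega$. Uniqueness follows from Lemma 3.3. Given $i$, choose $w\in\Omega$ with $w\ge s_i$, and use a reduced word beginning with $i$. Then $b\approx_wb'$ gives the equality of $\varphi_i$ and of $\varepsilon_i$. Moving $b$ and $b'$ by the same amount along their $i$-strings preserves (4.1) for this $w$. □

### 4.2 Vertices and edges

Let $B$ be a finite regular crystal with top weight $\xi$. Write $\xi_R$ for the $R$-dominant conjugate of $\xi$, and $v_R$ for the element of that weight. For a wall of type $r$ we have $\xi_{R'}=\xi_R-m_r\alpha$. The segments $[\xi_R,\xi_{R'}]$ with $m_r>0$ are the edges of $\Pi$.

**Lemma 4.2.** *Suppose that $w\,\mathrm{wt}(b)=\xi_R-p\alpha\in[\xi_R,\xi_{R'}]$.*

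(a) *If $\overline{w\alpha_i}\in R\cap R'$, then $\varepsilon_i(b)=0$. If $-\overline{w\alpha_i}\in R\cap R'$, then $\varphi_i(b)=0$.*

(b) *If $\overline{w\alpha_i}=\pm\alpha$, the weights of the $i$-string of $b$ stay in $w^{-1}[\xi_R,\xi_{R'}]$. If $B$ is thin, then $(\varepsilon_i(b),\varphi_i(b))$ is $(p,m_r-p)$ for the sign $+$ and $(m_r-p,p)$ for the sign $-$.*

*Proof.* Take a linear form that is positive on $R\cap R'$ and zero on $\alpha$. It attains its maximum on $\Pi$ exactly along the segment. This gives (a) and the first part of (b). If $B$ is thin, the string through an endpoint contains every element with weight on $w^{-1}[\xi_R,\xi_{R'}]$. □

By (3.3), once $\mathrm{wt}_w(b)$ lies on $[\xi_R,\xi_{R'}]$, it stays constant as $w$ increases subject to $\Phi(w)\subset R\cap R'$. Once it equals $\xi_R$, it stays constant subject to $\Phi(w)\subset R$.

**Lemma 4.3.** *Let $b\in B$.*

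(a) *For large $n$, the element $b*t_R^n$ is extremal and has $R$-dominant weight.*

(b) *If $b*t_R^n=v_R$ for large $n$, then $\mathrm{wt}(b*t_{R,R'}^n)\in[\xi_R,\xi_{R'}]$ for large $n$, for every wall $\{R,R'\}$.*

*Proof.* Translations fix weights of level zero, and $\Phi(t)$ lies in a positive system. So (3.3) gives
$$b*t=b\ \Longrightarrow\ \gamma_t(b)=0\tag{4.2}$$
for every translation $t$.

(a) Since $B$ is finite, we may assume that $b*t=b$ for a power $t$ of $t_R$. By (4.2), $b*v=S_v^{-1}b$ whenever $\Phi(v)\subset R$. In particular $S_tb=b$.

Let $\overline{w\alpha_i}\in R$. For large $k$, the element $v=t^kw$ satisfies $v<vs_i$ and $\Phi(vs_i)\subset R$. Hence $\varepsilon_i(S_w^{-1}b)=\varepsilon_i(b*v)=0$. If $\overline{w\alpha_i}\in-R$, apply this to $ws_i$ to get $\varphi_i(S_w^{-1}b)=0$. This proves (a).

(b) Choose powers $t$ of $t_R$ and $t'$ of $t_{R,R'}$ that act idempotently on $B$. Their actions commute, because $\ell(tt')=\ell(t)+\ell(t')$. Put $b'=b*t'$, so that $b'*t=v_R$. Computing $\gamma_{tt'}(b')$ along both factorizations, and using (4.2), gives
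$$\gamma_t(b')=t'\gamma_t(b').$$
Now $t'\beta-\beta$ is a positive multiple of $\delta$ if $\bar\beta\in R\cap R'$, and is zero if $\bar\beta=\alpha$. So only roots with classical part $\alpha$ occur in $\gamma_t(b')$. By (3.3), $\mathrm{wt}(b')\in\xi_R-\mathbf Z_{\ge0}\alpha$, which puts it on the segment. □

**Lemma 4.4.** *$B$ is simple if and only if*
$$b*t_R^n=v_R\quad\text{for all }b,\text{ all }R\text{ and large }n.\tag{4.3}$$
*Simple crystals are connected, and their tensor products are simple. Thin crystals are simple.*

*Proof.* Simplicity implies (4.3) by Lemma 4.3(a). Conversely, if $b$ is extremal, then $b*w$ lies in the $W$-orbit of $b$. So (4.3) implies simplicity.

Property (4.3) implies connectedness. It passes to tensor products by (3.2): the second factor reaches $v_R$, and after that $*t_R$ acts on the first factor in the usual way. These two facts are also in [AK].

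Let $B$ be thin, and suppose that $b*t_R^n=v_R$ for one $R$ and large $n$. By Lemmas 4.3(b) and 3.1(b), there are $w$ and $i$ with
$$\Phi(w)\subset R\cap R',\qquad w\alpha_i=(-\alpha)^+,\qquad \mathrm{wt}_w(b)\in[\xi_R,\xi_{R'}].$$
By Lemma 4.2(b), $\mathrm{wt}_{ws_i}(b)=\xi_{R'}$. Hence $b*t_{R'}^n=v_{R'}$ for large $n$. Crossing walls one at a time, we see that $b$ satisfies (4.3) for all $R$.

Given $i$, choose $R\ni\bar\alpha_i$. Then $b*t_R^n$ depends only on the $i$-string of $b$. So the set of elements satisfying (4.3) is stable under the Kashiwara operators. It contains the top element, and therefore it is all of $B$. □

### 4.3 Edge crystals

Let $\beta=w\alpha_i$ be a real root. On elements whose weight lies on an edge parallel to $\bar\beta$, put
$$\tilde f_\beta=S_w\tilde f_iS_w^{-1},\qquad\tilde e_\beta=S_w\tilde e_iS_w^{-1}.$$

**Lemma 4.5.** *These operators depend only on $\beta$. Consequently $S_g\tilde f_\beta S_g^{-1}=\tilde f_{g\beta}$ for all $g\in W$.*

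*Proof.* Let $g\alpha_i=\alpha_j$. We must show that $S_g\tilde f_i=\tilde f_jS_g$ on edges parallel to $\bar\alpha_i$.

If $g\ne1$, choose $k$ with $gs_k<g$ and put $J=\{i,k\}$. Write $g=g'g''$, with $1\neq g''\in W_J$ and $g'$ minimal in its coset. Since $g'$ keeps the positive roots of $W_J$ positive, $g''\alpha_i$ is a simple root. By induction on length we may therefore assume $g\in W_J$.

An edge of $\Pi$ meets the weight polygon of a $J$-component in a face of dimension at most one. The elements of the component on that face have distinct weights and form one $i$-string. The operator $S_g$ maps them bijectively onto the elements on the conjugate face, which form one $j$-string. Comparing weights gives the assertion. □

If $m_r>0$, we equip $E_r(B)$ with the operators attached to the two roots
$$\beta_1=\alpha_r,\qquad\beta_0=(-\alpha_r)^+.$$
If $m_r=0$, it is a single point with no arrows.

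Let $D_r=\langle s_{\beta_0},s_{\beta_1}\rangle$. Its two generators act on $E_r(B)$ by reversing strings. Every real root parallel to $\alpha_r$ is $D_r$-conjugate to $\beta_0$ or $\beta_1$. So the crystal $E_r(B)$ determines all the operators $\tilde e_\beta,\tilde f_\beta$ on it, and these operators preserve its components.

If $B$ is simple, then $E_r(B)$ is connected. To see this, take $b\in E_r(B)$ and follow $S_w(b*w)$ as $w$ increases to $t_{\Phi^+}^n$. At a step with root $\beta=w\alpha_i$, this element is unchanged if $\bar\beta\ne\alpha_r$. Otherwise $\tilde e_\beta^{\max}$ is applied to it. By (4.3) it ends at the top element.

### 4.4 Proof of Theorem 2.1

(a) Let $\phi_r:E_r(B)\to E_r(B')$ be isomorphisms. They preserve $\varphi_r-\varepsilon_r$. So $B$ and $B'$ have the same top weight, and each $\phi_r$ preserves weights.

Let $m_r>0$. We claim that $\phi_r$ commutes with $S_g$ whenever $g\in W$ stabilizes the edge $[\xi,s_r\xi]$. This holds for $g\in D_r$. After multiplying $g$ by an element of $D_r$, we may assume that it permutes $\{\beta_0,\beta_1\}$. Then $S_g^{-1}\phi_rS_g$ is another isomorphism, by Lemma 4.5. It agrees with $\phi_r$ on the top element, and hence everywhere, since $E_r(B)$ is connected.

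Let $Z\subset B$ consist of the elements with weight on an edge of $\Pi$. Edges of different types are not conjugate, because the midpoints $\xi-\frac12m_r\alpha_r$ with $m_r>0$ are distinct dominant weights. So the formula
$$\phi(S_wb)=S_w\phi_r(b)\qquad(b\in E_r(B))$$
defines a weight preserving, $W$-equivariant map $Z\to B'$.

On an edge parallel to $\bar\alpha_i$, the map $\phi$ commutes with $\tilde f_i$ by §4.3. On any other edge, Lemma 4.2(a) shows that $\tilde f_i^{\max}$ is $S_i$ or the identity, according to the sign of the weight. Thus $Z$ and $\phi$ satisfy the hypotheses of §4.1.

Every element of $B$ is attracted to $Z$, by Lemmas 4.3 and 4.4. The top element has a partner, and $B$ is connected. So Proposition 4.1 gives a map $B\to B'$ commuting with all Kashiwara operators. The same construction for the $\phi_r^{-1}$ gives its inverse.

(b) The two sides agree as sets, and their $\beta_1$-arrows agree. By Lemma 3.1(b), choose $w$ with $w\alpha_i=\beta_0$ and $\Phi(w)\subset\Phi^+\setminus\{\alpha_r\}$. Lemma 4.2(a) and (3.2) give $S_w^{-1}(b\otimes b')=S_w^{-1}b\otimes S_w^{-1}b'$ on $E_r(B\otimes B')$. So the $\beta_0$-arrows agree too.

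(c) A thin crystal is simple by Lemma 4.4. Its edge crystal $E_r(B)$ is a single string of $m_r+1$ elements with $\tilde f_{\beta_0}=\tilde e_{\beta_1}$. Now apply (a). □

## 5. Perfectness of the crystals

In §§5.2–5.4, $B$ is thin with top weight $\xi=\sum_r m_r\varpi_r$.

### 5.1 Preparation

We first give a test for highest weight components that uses only elements far from the top.

**Lemma 5.1.** *Let $y$ be an element of a regular crystal whose weight $\mu$ is dominant of positive level. Suppose that, for some $n$,*
$$\varepsilon_i(S_w^{-1}y)=0\quad\text{whenever }w\in\Omega_n\text{ and }w<ws_i.$$
*Then the component of $y$ is isomorphic to $B(\mu)$.*

*Proof.* The stabilizer of $\mu$ is generated by simple reflections, and these fix $y$. So $\phi(S_w^{-1}u_\mu)=S_w^{-1}y$ is well defined. Put
$$Z=\{S_w^{-1}u_\mu\mid w\in\Omega_{n+1}\}\subset B(\mu).$$

Let $w\in\Omega_{n+1}$. If $w<ws_i$, then $\tilde f_i^{\max}$ acts as $S_i$ on both $S_w^{-1}u_\mu$ and $S_w^{-1}y$. If $ws_i<w$, then $ws_i\in\Omega_n$, because one initial segment has been shortened by one root. In this case $\tilde f_i^{\max}$ fixes both elements. So §4.1 applies to $Z$ and $\phi$.

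Every $b$ in the $W$-orbit of $u_\mu$ is attracted to $Z$. Indeed, let $t\in T$. The affine weights $\mathrm{wt}_{t^k}(b)$ increase with $k$ and are bounded by $\mu$, so they stabilize. From then on $*t$ acts as $S_t^{-1}$. Hence $b*t^k=S_{vt^k}^{-1}u_\mu$ for a fixed $v$ and all large $k$. Finally $vt^k=(vtv^{-1})^kv$ lies in $\Omega_{n+1}$ for large $k$.

Start from an element of $Z$, and raise it to $u_\mu$ by operators $\tilde e_i^{\max}$. All elements on the way are in the orbit of $u_\mu$. By Proposition 4.1, $u_\mu$ has a partner in the component of $y$, and this partner is a highest weight element of weight $\mu$. Apply Lemma 3.2. □

### 5.2 Minimal elements

For a dominant weight $\mu$ of level $k$ and a wall of type $r$, put
$$a=\langle(\alpha^+)^\vee,\mu\rangle,\qquad a'=\langle((-\alpha)^+)^\vee,\mu\rangle.$$
These numbers are nonnegative, and $a+a'=c_rk$ by (3.1).

**Proposition 5.2.** *If $b\in B$ and $\langle c,\varepsilon(b)\rangle=k$, then $m_r\le c_rk$ for all $r$.*

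*Proof.* The element $y=u_{\varepsilon(b)}\otimes b$ is highest of weight $\mu=\varphi(b)$, which has level $k$. By (3.2) and Lemma 3.2,
$$\varphi_i(b*w)\le\varphi_i(y*w)=\langle(w\alpha_i)^\vee,\mu\rangle\qquad(w<ws_i).$$
Take a wall of type $r$, and take $n$ with $\mathrm{wt}(b*t_{R,R'}^n)=\xi_R-p\alpha$. Apply the inequality to the two elements $w\ge t_{R,R'}^n$ given by Lemma 3.1(b). Lemma 4.2 turns it into $m_r-p\le a$ and $p\le a'$. Add these. □

**Proposition 5.3.** *Let $\mu$ be dominant of level $k$, with $m_r\le c_rk$ for all $r$. Suppose that every wall, of type $r$ say, satisfies*
$$m_r=0,\qquad\text{or}\qquad m_r=c_rk,\qquad\text{or}\qquad aa'=0.$$
*Let $\lambda$ be the dominant weight in $W(\mu-\xi)$. Then $B(\lambda)\otimes B$ has a component isomorphic to $B(\mu)$.*

*Proof.* Take $n$ large. For $w\in\Omega_n$ define
$$\eta_w=\begin{cases}\xi_R&\text{if }\Phi(w)=R,\\ \xi_R-\min(m_r,a')\,\alpha&\text{if }\Phi(w)=R\cap R',\end{cases}\qquad\nu_w=\mu-\eta_w.$$
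The hypothesis gives $\min(m_r,a)+\min(m_r,a')=m_r$, so the second line is symmetric in $R$ and $R'$. Let $b_w\in B$ be the unique element of weight $w^{-1}\eta_w$.

Consider a step $w<ws_i$ with $w\in\Omega_n$. Put $\beta=w\alpha_i$, $p=\varepsilon_i(b_w)$ and $h=\langle\beta^\vee,\nu_w\rangle$. We claim that
$$\eta_{ws_i}=\eta_w+p\bar\beta,\qquad\text{and either }\ p=0\le h\ \text{ or }\ p=h.\tag{5.1}$$
Choose a wall with $w\ge t_{R,R'}^n$, named so that $\Phi(ws_i)\subset R$. We compute $p$ by Lemma 4.2.

*The case $\bar\beta\in R\cap R'$.* Here $\eta_{ws_i}=\eta_w$ and $p=0$. Since $\beta\notin N(t_{R,R'}^n)$, the number $\langle\beta^\vee,\mu\rangle$ tends to infinity with $n$, uniformly in $w$. So $h\ge0$ for large $n$.

*The case $\bar\beta=\alpha$, $\beta\ne\alpha^+$.* Here $\eta_w=\eta_{ws_i}=\xi_R$ and $p=0$. By (3.1), $h\ge c_rk-m_r\ge0$.

*The case $\beta=\alpha^+$.* Here $\eta_{ws_i}=\xi_R$, $p=\min(m_r,a')$ and $h=a-m_r+2p$. If $p=0$, then $m_r\le a$ and $h\ge0$. If $p>0$, then either $m_r=a+a'$ and $p=a'$, or $a=0$ and $p=m_r$. In both cases $h=p$.

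This proves (5.1). In particular $\nu_{ws_i}$ is $\nu_w$ or $s_\beta\nu_w$. Since $\Omega_n$ is connected and $\nu_w=\mu-\xi$ when $\Phi(w)=\Phi^+$, all $\nu_w$ lie in $W\lambda$. So we may put
$$y_w=u_{w^{-1}\nu_w}\otimes b_w\in B(\lambda)\otimes B.$$
By (5.1) and (3.2), each step satisfies $\varepsilon_i(y_w)=0$ and $y_{ws_i}=\tilde f_i^{\max}y_w=S_iy_w$. Therefore $y=S_wy_w$ does not depend on $w\in\Omega_n$. It has weight $\mu$ and satisfies the hypothesis of Lemma 5.1. □

### 5.3 Connectedness of $B(\lambda)\otimes B$

**Proposition 5.4.** *If $m_r\in\{0,c_rl\}$ for all $r$ and $\lambda$ is dominant of level $l$, then $B(\lambda)\otimes B$ is connected.*

*Proof.* We first show that $x\otimes v_R$ and $x\otimes v_{R'}$ are connected, for every $x\in B(\lambda)$ and every wall. We may assume that the wall has type $r$ with $m_r=c_rl$, since otherwise $v_R=v_{R'}$.

Consider the quadruples $(w,x',b,b')$ such that

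- $\Phi(w)\subset R\cap R'$;
- $w\,\mathrm{wt}(b)$ and $w\,\mathrm{wt}(b')$ lie on $[\xi_R,\xi_{R'}]$;
- $x'\otimes b$ is connected to $x\otimes v_R$, and $x'\otimes b'$ is connected to $x\otimes v_{R'}$.

One such quadruple is $(1,x,v_R,v_{R'})$. Let $\beta=w\alpha_i>0$. By Lemma 4.2 and (3.2), the following two moves produce new quadruples.

1. If $\bar\beta\in R\cap R'$, apply $\tilde f_i^{\max}$ to both tensors, and replace $w$ by $ws_i$.
2. If $\beta=(\pm\alpha)^+$, apply $\tilde e_i^{\max}$ to both tensors, and keep $w$.

The weight $\nu=w\,\mathrm{wt}(x')$ is an affine weight of $B(\lambda)$, and each move adds $\varepsilon_i(x')\beta$ to it. Choose a quadruple for which $\lambda-\nu$ has minimal height. Then in all further moves $\varepsilon_i(x')=0$ and $\nu$ is constant.

So move 2 replaces $\varepsilon_i(b)$ by $\min(\varepsilon_i(b),\langle\beta^\vee,\nu\rangle)$, while move 1 does not change $w\,\mathrm{wt}(b)$. Write $w\,\mathrm{wt}(b)=\xi_R-p\alpha$ and $h=\langle(\alpha^+)^\vee,\nu\rangle$. By (3.1),
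$$\langle((-\alpha)^+)^\vee,\nu\rangle=m_r-h.$$
By Lemma 3.1(b), moves of the first kind let us perform move 2 first at $\alpha^+$ and afterwards at $(-\alpha)^+$. The first of these replaces $p$ by $\min(p,h)$. The second replaces $p$ by $\max(p,h)$. The result is $p=h$, for $b$ and for $b'$ alike. So the two tensors have become equal.

It follows that the component of $x\otimes v_R$ does not depend on $R$. Given $i$, take $R\ni\bar\alpha_i$. Then $\tilde e_i(x\otimes v_R)=\tilde e_ix\otimes v_R$, so the component does not depend on $x$ either. By (4.3) and (3.2), every element of $B(\lambda)\otimes B$ is connected to some $x\otimes v_R$. □

### 5.4 Proof of Theorem 2.2

(a) Put $k=\max_r\lceil m_r/c_r\rceil$. The level is at least $k$ by Proposition 5.2. For $\mu=k\Lambda_0$ every wall has $aa'=0$. So Proposition 5.3 gives a highest weight element $u_\lambda\otimes b$ with $\lambda$ of level $k$. Then $\langle c,\varepsilon(b)\rangle\le k$.

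(b) Let $\lambda$ be dominant of level $l$, and put $\mu=\tau\lambda$. The weight $\mu-\xi$ is the translate of $\mu$ by $-\xi/l$, so it lies in $W\lambda$. Propositions 5.3 and 5.4 give $B(\lambda)\otimes B\cong B(\tau\lambda)$.

Hence there is exactly one $b\in B$ with $\lambda-\varepsilon(b)$ dominant. By (a) we have $\varepsilon(b)=\lambda$, and then $\varphi(b)=\tau\lambda$. This gives (P4) and (P5). Lemma 4.4 gives (P1). Finally (P2) holds because all weights lie in $\Pi$ and, by connectedness, in $\xi+\mathbf Z\Phi$.

(c) If $\xi=m\varpi_r$ and $c_r=1$, the assertion follows from (a). If $c_r>1$, then $\mathfrak g$ is untwisted and not simply laced. So we may assume that $\mathfrak g$ is untwisted and $(\mathfrak g,l)\ne(E_8^{(1)},2)$.

We use two published facts about the level $l$ fusion ring. It has a basis $[\lambda]$ indexed by the dominant weights of level $l$, and its unit is $[l\Lambda_0]$. Put $A(f)=\sum_{w\in W}(-1)^{\ell(w)}w(e^\rho f)$.

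- *The Kac–Walton formula* ([Kac, Exercise 13.35], [Wa]). The fusion ring is a quotient of the character ring of $\mathfrak g_0$. The product of $[\lambda]$ with a character $\sum_\eta e^\eta$ is computed term by term. The weight $\eta$ contributes $\pm[\mu]$ if $A(e^{\lambda+\eta})=\pm A(e^{\mu+j\delta})$ for some $j$, and contributes $0$ if $A(e^{\lambda+\eta})=0$.
- *Fuchs's theorem* [F]. Unless $(\mathfrak g,l)=(E_8^{(1)},2)$, the equation $[\lambda][\lambda']=[l\Lambda_0]$ implies $\lambda=l\Lambda_j$, where $j$ is the image of $0$ under a diagram automorphism.

By hypothesis and Lemma 3.2, $B(\lambda)\otimes B\cong B(\sigma\lambda)$ for some permutation $\sigma$ of the dominant weights of level $l$. Use this isomorphism to give affine weights to the elements of $B(\lambda)\otimes B$.

Let $B_w(\lambda)$ be the Demazure crystals. If $\ell(s_iw)>\ell(w)$, then $B_{s_iw}(\lambda)\setminus B_w(\lambda)$ is a union of $i$-strings with their top elements removed [K2]. By the tensor product rule, the same is true of $(B_{s_iw}(\lambda)\setminus B_w(\lambda))\otimes B$. The operator $A$ kills the character of such a set. Hence
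$$A(\mathrm{ch}(u_\lambda\otimes B))=A(\mathrm{ch}(B_w(\lambda)\otimes B))\quad\text{for all }w.$$
Each coefficient of $A(\mathrm{ch}\,B(\sigma\lambda))$ involves only finitely many weights, since the weights of $B(\sigma\lambda)$ have squared length bounded above. So we may let $B_w(\lambda)$ exhaust $B(\lambda)$. By the Weyl–Kac formula, the right side becomes $A(e^{\sigma\lambda})$. The Kac–Walton formula now gives
$$[\lambda]\cdot\mathrm{ch}\,B=[\sigma\lambda].$$
In particular the image of $\mathrm{ch}\,B$ in the fusion ring is $[\sigma(l\Lambda_0)]$.

By (a), Proposition 5.3 applies to $\mu=l\Lambda_0$. It shows that $\sigma\lambda=l\Lambda_0$ for the dominant weight $\lambda\in W(l\Lambda_0-\xi)$. Thus $[\lambda][\sigma(l\Lambda_0)]=[l\Lambda_0]$, and Fuchs's theorem gives
$$l\Lambda_0-\xi\in W(l\Lambda_j)\subset l\Lambda_0+l\sum_r\mathbf Z\,c_r\varpi_r.$$
So $c_rl$ divides $m_r$ for every $r$. Since $m_r\le c_rl$, the assertion follows. □

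### 5.5 Proof of the corollaries

*Proof of Corollary 2.3.* Here $c_r=1$ and $\varpi_r=-\bar\alpha_0$. The translation by $\varpi_r$ lies in $W$, so $\tau=1$.

Let $B$ be a regular crystal with the stated restriction. Weights on the edges of $\Pi$ occur only in $B(l\varpi_r)$, and there with multiplicity one. So the component $B'$ of the top element is thin.

By Theorem 2.2(b), there is $b\in B'$ with $\varepsilon(b)=\varphi(b)=l\Lambda_0$. For $0\le k\le l$, the element $u_{l\Lambda_0}\otimes\tilde f_0^kb$ corresponds to $\tilde f_0^ku_{l\Lambda_0}\in B(l\Lambda_0)$. So $\tilde f_0^kb$ is $I_0$-highest of weight $k\varpi_r$. Thus $B'$ contains every classical component, and $B=B'$ is thin.

Theorems 2.1 and 2.2 show that $B$ is unique and combinatorially perfect. The KR module for $(r,l)$ has a crystal pseudobase with this classical decomposition ([KMN2, Proposition 3.4.5]; see [OS, §3.2]). This gives existence and (P3). □

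*Proof of Corollary 2.4.* All KR modules of type $G_2^{(1)}$ have crystal pseudobases [Y, N]. In the KR module for $(r,m)$, the weight spaces of weights $m\varpi_r-j\alpha_r$ form the $(m+1)$-dimensional evaluation module of quantum affine $\mathfrak{sl}_2$. So these weights have multiplicity one. Therefore the component of the top element in $B^{1,m_1}\otimes B^{2,m_2}$ is thin. Since $c_1=1$ and $c_2=3$, the remaining assertions follow from Theorems 2.1 and 2.2. □
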